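# A sharp complex Brunn–Minkowski theorem for inscribed ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lempert proved that, in a pseudoconvex family of domains in $\mathbb C^n$, the largest volume of an inscribed Hermitian ellipsoid centered at $0$ is logarithmically plurisuperharmonic. We let the center move and determine all weighted volumes with this property. They are parametrized by the nondecreasing functions $q:(0,1)\to[0,n]$, and Lempert's theorem is the case $q\equiv n$. For Lempert's own functional we also determine the equality case and prove a sharp curvature bound that does not require a pseudoconvex total space.

## 1. Introduction

Let $B\subset\mathbb C^n$ be the unit ball, $\Delta$ the unit disc, $\mathbb T=\partial\Delta$, and $N=n+1$. We write psh for plurisubharmonic and allow the constant $-\infty$. A *pseudoconvex family* over a complex manifold $S$ is a Stein open set $X\subset S\times\mathbb C^n$ containing $S\times\{0\}$. Its fibers are denoted $X[s]$. For an open set $Y\ni0$ put
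$$V(Y)=\sup\{\operatorname{Vol}(AB):A\in GL_n(\mathbb C),\ AB\subset Y\}.$$

### Previous results

**Theorem (Lempert [L2, Theorem 1.2]).** *In every pseudoconvex family, $-\log V(X[s])$ is psh.*

Rochberg [R] had treated unit balls of norms. Berndtsson [B] proved the analogue for the volume of the whole fiber when the fibers are balanced. Existence, uniqueness and characterization of maximal ellipsoids are treated in [L1], as summarized in [L2]. I know of no stronger result on the variation of inscribed ellipsoids than the theorem above.

### New results

Let $\mathcal E$ be the set of all Hermitian ellipsoids $E=c+AB$ that *contain* $0$. The *offset* of $E$ is $r(E)=|A^{-1}c|\in[0,1)$. It is a complete invariant for the action of $GL_n(\mathbb C)$. Hence the functions on $\mathcal E$ that transform like volume are those of the form $\omega(r(E))\operatorname{Vol}E$.

A *weight* is any bounded function $\omega:[0,1)\to[0,\infty)$ that is not identically zero. No regularity is assumed. Put
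$$V_\omega(Y)=\sup\{\omega(r(E))\operatorname{Vol}E:\ E\in\mathcal E,\ E\subset Y\}.$$
The indicator function of $\{0\}$ gives $V$. For a nondecreasing $q:(0,1)\to[0,\infty)$ define
$$\omega_q(r)=\exp\left(-\int_0^r\frac{Nx+\sqrt{N^2x^2+4q(x)(1-x^2)}}{1-x^2}\,dx\right).\tag{1}$$

**Theorem 1 (classification).** *For a weight $\omega$ the following are equivalent.*

(a) *$-\log V_\omega(X[s])$ is psh in every pseudoconvex family.*

(b) *$V_\omega=C\,V_{\omega_q}$ for some $C>0$ and some nondecreasing $q:(0,1)\to[0,n]$.*

*The functional $V_\omega$ determines $C$, and determines $q$ almost everywhere. Lempert's functional $V$ corresponds to $C=1$, $q\equiv n$.*

Write $V^t$ for the functional with weight $(1-r^2)^t$, $t\ge0$, and set $V^\infty=V$.

**Corollary 2 (sharp exponent).** *The function $-\log V^t(X[s])$ is psh in every pseudoconvex family if and only if $t\ge n+1$. Moreover, for each $r_0\in[0,1)$, the function*
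$$-\log\sup\{(1-r(E)^2)^{n+1}\operatorname{Vol}E:\ E\in\mathcal E,\ E\subset X[s],\ r(E)\le r_0\}$$
*is psh in every pseudoconvex family.*

The case $r_0=0$ is Lempert's theorem. Lempert deduced that $-\log V(Y-y)$ is psh in $y$ when $Y$ is pseudoconvex. This function need not be differentiable: for $n=1$ it is $-2\log\operatorname{dist}(y,\partial Y)$ up to a constant. Finite exponents give more regularity.

**Corollary 3.** *Let $Y\subset\mathbb C^n$ be any bounded pseudoconvex domain and $n+1\le t<\infty$. Then $-\log V^t(Y-y)$ is a psh exhaustion function of $Y$ of class $C^{1,1}_{\rm loc}$. The volume form with density $1/V^{n+1}(Y-y)$ is invariant under linear fractional biholomorphisms between such domains.*

For $n=1$ this form is, up to a constant, the area form of the Thurston–Kulkarni–Pinkall metric [KP].

The next two theorems strengthen Lempert's result for $V$ itself.

**Theorem 4 (equality).** *Let $X\subset\Delta\times\mathbb C^n$ be a bounded pseudoconvex family and $n+1<t\le\infty$. Then $\log V^t(X[s])$ is harmonic if and only if there are $E\in\mathcal E$ and a holomorphic $A:\Delta\to GL_n(\mathbb C)$ such that $A(s)E$ attains the supremum defining $V^t(X[s])$ for every $s$.*

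Neither boundary regularity nor uniqueness of maximizers is assumed here.

For the curvature bound, let $S\subset\mathbb C$ be open and let $X=\{\rho<0\}\supset S\times\{0\}$, with $\rho$ smooth on $S\times\mathbb C^n$. Assume that $\{\rho\le0\}\to S$ is proper, that $\partial_x\rho\ne0$ on $\{\rho=0\}$, and that each fiber is strongly pseudoconvex. We do *not* assume that $X$ is pseudoconvex. With $L\rho$ the Levi form in $(s,x)$, define on $\partial X$
$$\ell(s,x)=\min\{L\rho(1,\xi):\ \xi\in\mathbb C^n,\ \partial\rho(1,\xi)=0\}.$$
Thus $X$ is Levi pseudoconvex at $(s,x)$ exactly when $\ell(s,x)\ge0$.

A *John measure* of $X[s]$ is a positive measure $\mu$ on $\partial(AB)\cap\partial X[s]$ with $\int xx^*d\mu=AA^*$, where $AB$ attains $V(X[s])$. We will see that one exists with at most $n^2$ points in its support. Let $M_\varepsilon u(s)$ denote the mean of $u$ over the circle of radius $\varepsilon$ about $s$.

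**Theorem 5 (curvature).** *In this setting, $u(s)=-\log V(X[s])$ satisfies*
$$\liminf_{\varepsilon\to0}\frac{M_\varepsilon u(s)-u(s)}{\varepsilon^2}\ \ge\ \int\frac{\ell(s,x)}{\sum_jx_j\rho_{x_j}(s,x)}\,d\mu(x)\tag{2}$$
*for every $s$ and every John measure $\mu$ of $X[s]$. The denominator is positive on the support of $\mu$. Equality holds for every smooth family of centered ellipsoids.*

In particular, $u$ is subharmonic as soon as the right side of (2) is nonnegative for one John measure in each fiber. Pseudoconvexity of the total space is thus needed only on average, over at most $n^2$ points per fiber.

Finally, no other convex shape can replace the ball in Lempert's theorem.

**Proposition 6.** *Let $D\ni0$ be a bounded convex domain. If $-\log\sup\{\operatorname{Vol}(AD):A\in GL_n(\mathbb C),\ AD\subset X[s]\}$ is psh in every pseudoconvex family, then $D$ is a centered Hermitian ellipsoid.*

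### Method and credit

As in [L2], we fill loops of ellipsoids by holomorphic discs and use the continuity principle. Our discs consist of projective maps, so the matrices to be factored are indefinite. Such linear fractional descriptions are familiar from the work of Adamyan–Arov–Krein [AAK] and Ball–Helton [BH]. The positivity argument that makes the partial indices vanish goes back to Gohberg–Krein [GK].

Proposition 8 below is a minimum principle of Kiselman–Loeb type [K, Lo], without smoothness, strictness or exhaustion hypotheses. Theorem 5 is in the spirit of Yamaguchi's variation formulas [Y]. Its proof uses John's contact measures [J] and Lempert's idea [L1] of joining inscribed ellipsoids by geodesics.

## 2. Projective coordinates for ellipsoids

We identify Hermitian forms on $\mathbb C\times\mathbb C^n$ with their matrices. Let $\mathcal Q$ be the convex cone of forms that are positive definite on $\mathbb C\times0$ and negative definite on $0\times\mathbb C^n$. Completing the square shows that these are exactly the forms
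$$Q(x_0,x)=\lambda\big(|x_0|^2-|A^{-1}(x-x_0c)|^2\big),\qquad\lambda>0,\quad|A^{-1}c|<1.\tag{3}$$
If we take $A$ positive definite, then $\lambda,A,c$ depend continuously on $Q$. Put $E(Q)=\{x:Q(1,x)>0\}=c+AB\in\mathcal E$. Its closure is $\{x:Q(1,x)\ge0\}$. For convex combinations we therefore have
$$\overline{E\Big(\sum\theta_jQ_j\Big)}\subset\bigcup_{\theta_j>0}\overline{E(Q_j)}.\tag{4}$$

Let $J=\operatorname{diag}(1,-1,\dots,-1)$, $Q_g=(g^{-1})^*Jg^{-1}$, and
$$\Gamma=\{g\in GL_N(\mathbb C):Q_g\in\mathcal Q\}.$$
The two conditions defining $\mathcal Q$ say that the first column of $g^{-1}$ is $\alpha(1,a)$ and the first row of $g$ is $\beta(1,-b)$, with $\alpha\beta\ne0$ and $a,b\in B$. The functions $\alpha,\beta,a,b$ are holomorphic on the open set $\Gamma$. They satisfy $\alpha\beta(1-a\cdot b)=1$, where $a\cdot b=\sum a_jb_j$.

Each $g\in\Gamma$ acts as a linear fractional map that is holomorphic near $\overline B$, and $gB=E(Q_g)$. Every $c+AB\in\mathcal E$ arises in this way, from the affine map $\left(\begin{smallmatrix}1&0\\c&A\end{smallmatrix}\right)$.

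Write $Q_g$ as in (3) and let $r=r(gB)$. The upper left entries of $Q_g$ and $Q_g^{-1}$, and the determinant of $Q_g$, give
$$\lambda(1-r^2)=|\alpha|^2(1-|a|^2),\qquad\lambda^{-1}=|\beta|^2(1-|b|^2),\qquad|\det A|^2=\lambda^N|\det g|^2.$$
Consequently
$$1-r^2=\frac{(1-|a|^2)(1-|b|^2)}{|1-a\cdot b|^2},\tag{5}$$
$$(1-r^2)^N\operatorname{Vol}(gB)=|\alpha^N\det g|^2\,(1-|a|^2)^N\operatorname{Vol}B.\tag{6}$$
By (5), $r=r(a,b)$ is the pseudohyperbolic distance between $a$ and $\bar b$ in $B$. In particular $r=0$ exactly when $b=\bar a$. Also, $p=-\log(1-r^2)$ is a nonnegative psh function on $\Gamma$.

We call $\Phi:\mathcal E\to[-\infty,\infty)$ *psh* if $g\mapsto\Phi(gB)$ is psh on $\Gamma$.

## 3. A minimum principle

We use Birkhoff's factorization theorem [PS, Theorem 8.1.2]. Every smooth loop in $GL_N(\mathbb C)$ can be written as $Q_-\operatorname{diag}(\zeta^{k_1},\dots,\zeta^{k_N})Q_+$ with integers $k_j$. Here $Q_+$ and $Q_-$ are smooth loops that extend holomorphically and invertibly to the inside and the outside of $\mathbb T$ respectively, the outside including $\infty$. For loops with all $k_j=0$, the factors normalized by $Q_-(\infty)=I$ are unique and depend continuously on the loop in the $C^\infty$ topology.

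**Lemma 7.** *Let $X$ be a pseudoconvex family over a neighborhood of $\overline\Delta$ in $\mathbb C$. Let $Q:\mathbb T\to\mathcal Q$ be smooth, with $\overline{E(Q(\zeta))}\subset X[\zeta]$. Then there is a continuous $g:\overline\Delta\to\Gamma$, holomorphic in $\Delta$, such that*
$$g(\zeta)B=E(Q(\zeta))\quad(\zeta\in\mathbb T),\qquad g(s)\overline B\subset X[s]\quad(s\in\overline\Delta).$$
*If all the $E(Q(\zeta))$ are centered, so are all the $g(s)B$.*

*Proof.* **Factorization.** We claim that all $k_j$ vanish for any smooth loop $Q$ in $\mathcal Q$. Since $\det Q$ is real and nonzero, $\sum k_j=0$. Suppose some $k_j<0$, and put $f=Q_+^{-1}e_j$. Then $Qf=\zeta^{k_j}Q_-e_j$ has only negative Fourier modes, while $Jf$ has only nonnegative ones. So $\langle Qf,Jf\rangle$ has mean zero. This is impossible, because for $z=(z_0,z')\ne0$,
$$\operatorname{Re}\langle Qz,Jz\rangle=Q(z_0,0)-Q(0,z')>0.$$

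Thus $Q=Q_-HW$ with $H$ constant, $W$ holomorphic and invertible inside, and $W(0)=Q_-(\infty)=I$. Taking adjoints and using uniqueness gives $Q_-=W^*$ on $\mathbb T$ and $H=H^*$. The matrix $H$ has the signature of $J$.

**Homotopy.** Choose $Q_0\in\mathcal Q$ defining a small ball whose closure lies in $X[s]$ for all $s\in\overline\Delta$. For $0\le\theta\le1$ factor
$$Q_\theta=(1-\theta)Q_0+\theta Q=W_\theta^*H_\theta W_\theta.$$
The map $C\mapsto C^*JC$ is a fiber bundle over the Hermitian matrices with the signature of $J$. So we can write $H_\theta=C_\theta^*JC_\theta$ with $C_\theta$ continuous in $\theta$.

Set $g_\theta=(C_\theta W_\theta)^{-1}$. This is continuous on $[0,1]\times\overline\Delta$ and holomorphic in $s$. On $\mathbb T$ we have $Q_{g_\theta}=Q_\theta$, and $g_0$ is constant.

Let $(\beta_\theta,\beta_\theta')$ be the first row of $g_\theta$. On $\mathbb T$ we have $|\beta_\theta'|<|\beta_\theta|$. The winding number of $\beta_\theta$ is therefore independent of $\theta$, hence zero. So $\beta_\theta$ has no zeros in $\overline\Delta$, and $|\beta_\theta'/\beta_\theta|<1$ there by the maximum principle. The same argument applies to the first column of $g_\theta^{-1}$. Hence $g_\theta(\overline\Delta)\subset\Gamma$.

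**Inclusion.** Fix $z\in\overline B$. The analytic discs $s\mapsto(s,g_\theta(s)z)$ vary continuously with $\theta$. Their boundaries lie in $X$ by (4), and the disc with $\theta=0$ lies in $X$. By the continuity principle all of them lie in $X$. Take $g=g_1$.

If the boundary ellipsoids are centered, the nonnegative subharmonic function $p\circ g$ vanishes on $\mathbb T$, hence everywhere. ∎

**Proposition 8.** *If $\Phi$ is psh on $\mathcal E$ and $X$ is a pseudoconvex family, then*
$$u(s)=\inf\{\Phi(E):E\in\mathcal E,\ \overline E\subset X[s]\}$$
*is psh.*

*Proof.* The condition $\overline E\subset X[s]$ is open in $s$, so $u$ is upper semicontinuous. After restricting to a coordinate disc, it suffices to prove the sub-mean inequality on $\overline\Delta$ for $X$ as in Lemma 7.

Let $f>u$ be continuous on $\mathbb T$. Choose finitely many open arcs $I_j$ covering $\mathbb T$, and forms $Q_j\in\mathcal Q$, such that
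$$\overline{E(Q_j)}\subset X[\zeta],\qquad\Phi(E(Q_j))<f(\zeta)\qquad(\zeta\in I_j).$$
Take a smooth partition of unity $(\theta_j)$ subordinate to these arcs such that, outside a set of arbitrarily small length, one of the $\theta_j$ equals $1$ at each point.

By (4), Lemma 7 applies to $Q=\sum\theta_jQ_j$. The function $\Phi(E(\cdot))$ is bounded above on the compact convex hull of the $Q_j$. Hence for every $\varepsilon>0$ we obtain a disc $g$ with
$$g(s)\overline B\subset X[s]\quad(s\in\overline\Delta),\qquad\int_{\mathbb T}\Phi(g(\zeta)B)\,\frac{|d\zeta|}{2\pi}\le\int_{\mathbb T}f\,\frac{|d\zeta|}{2\pi}+\varepsilon.\tag{7}$$
Now $u(0)\le\Phi(g(0)B)$, and this is at most the left integral by subharmonicity. Let $\varepsilon\to0$ and let $f$ decrease to $u|_{\mathbb T}$. ∎

## 4. The plurisubharmonic weighted volumes

**Proposition 9.** *Let $\omega:[0,1)\to(0,\infty)$ be any function. Then $\Phi_\omega(E)=-\log(\omega(r(E))\operatorname{Vol}E)$ is psh if and only if $\omega=C\omega_q$ for some $C>0$ and some nondecreasing $q:(0,1)\to[0,\infty)$.*

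*Proof.* Put $\chi(r)=-\log\omega(r)+N\log(1-r^2)$. By (6), $\Phi_\omega(gB)$ differs by a pluriharmonic function from
$$F(a,b)=-N\log(1-|a|^2)+\chi(r(a,b)).\tag{8}$$
The map $g\mapsto(a,b)$ has the holomorphic section $\left(\begin{smallmatrix}1&-b^T\\-a&I\end{smallmatrix}\right)$. So $\Phi_\omega$ is psh exactly when $F$ is psh on $B\times B$.

The identity $\omega=C\omega_q$ means that $\chi=\chi_q+\text{const}$, where $\chi_q$ is the integral from $0$ of the nonnegative root $\chi'$ of
$$4q=\chi'\big((1-r^2)\chi'+2Nr\big).\tag{9}$$
This root is a strictly increasing function of the value $q\ge0$.

**The Levi form.** Write $\chi=f(p)$, with $p=-\log(1-r^2)$. Consider a point with $r>0$ at which $f$ has a second order Taylor expansion and $f'\ge0$. Let $\|\cdot\|_a^2$ denote the Levi form of $-\log(1-|a|^2)$, which is an invariant metric on $B$. By (5),
$$LF(\xi,\eta)=(N+f')\|\xi\|_a^2+f'\|\eta\|_b^2+f''\,|\partial_ap(\xi)+\partial_bp(\eta)|^2.$$

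Both $\partial_ap$ and $\partial_bp$ have norm $r$ in these metrics. Indeed, $p$ is invariant under $(a,b)\mapsto(\phi(a),\overline{\phi(\bar b)})$ for $\phi\in\operatorname{Aut}B$. So we may assume $a=0$, where $\partial_ap=-b\cdot da$ and $|b|=r$. The claim for $\partial_bp$ follows by symmetry.

If $f'>0$, the Cauchy–Schwarz inequality and its equality case show that $LF\ge0$ exactly when
$$1+r^2f''\Big(\frac1{N+f'}+\frac1{f'}\Big)\ge0.$$
If $f'=0$, the condition is $f''\ge0$. In both cases it reads
$$f'(N+f')+r^2(N+2f')f''\ge0.\tag{10}$$
Equation (9) says that $q=(e^p-1)f'(N+f')$. Where $f'$ is differentiable, the left side of (10) is therefore $e^{-p}\,dq/dp$. So at such points,
$$LF\ge0\iff q'\ge0.\tag{11}$$

**Sufficiency.** Let $F_q$ be (8) with $\chi=\chi_q$. It is continuous. If $q$ is constant, $F_q$ is smooth and psh on $\{r>0\}$ by (11).

Now let $q$ be nondecreasing, $r_0>0$ and $c=q(r_0)$. Then $\chi_q'\le\chi_c'$ to the left of $r_0$, and $\chi_q'\ge\chi_c'$ to the right. So at a point with $r=r_0$, the function $F_c+\text{const}$ touches $F_q$ from below. At a point with $r=0$, the psh function $-N\log(1-|a|^2)$ touches $F_q$ from below. Hence $F_q$ satisfies the local sub-mean inequality at every point, and is psh.

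**Necessity.** Suppose $F$ is psh. Then so is the radial function $F(0,b)=\chi(|b|)$. Thus $\chi$ is nondecreasing, continuous on $[0,1)$, and convex in $\log r$. With $\chi'$ the right derivative, $m=r\chi'$ is nonnegative and nondecreasing. Define $q$ by (9), that is,
$$4q=(r^{-2}-1)m^2+2Nm.$$
On each compact subinterval of $(0,1)$, this formula shows that $q(r)+Kr$ is nondecreasing for some constant $K$.

At almost every $r$, the function $m$ is differentiable, so $\chi$ has a second order Taylor expansion. At the corresponding points the sub-mean inequality gives $LF\ge0$. Hence $q'\ge0$ almost everywhere, by (11). The increment of the monotone function $q+Kr$ is at least the integral of its derivative, so $q$ is nondecreasing. Integrating $\chi'$ gives $\chi=\chi(0)+\chi_q$. ∎

## 5. Proofs of Theorem 1 and its corollaries

For a weight $\omega$ define its *saturation*
$$\omega^*(r)=V_\omega(B+re_1)/\operatorname{Vol}B.$$
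It is positive and bounded, and $\omega^*\ge\omega$. By linear covariance,
$$V_\omega(E)=\omega^*(r(E))\operatorname{Vol}E\qquad(E\in\mathcal E).\tag{12}$$
Since $V_\omega$ is monotone under inclusion, it follows that $V_{\omega^*}=V_\omega$.

We write $\omega_0$ and $\omega_n$ for (1) with $q\equiv0$ and $q\equiv n$. Thus $\omega_0=(1-r^2)^N$.

**Lemma 10.**

(i) *$V(E)=\omega_n(r(E))\operatorname{Vol}E$ for $E\in\mathcal E$. Hence $V=V_{\omega_n}$.*

(ii) *For every weight $\omega$, the quotient $\omega^*/\omega_n$ is nondecreasing.*

(iii) *If $0\le q\le n$, then $\omega_q^*=\omega_q$.*

*Proof.* (i) We may take $E=B+re_1$. For $n=1$ both sides equal $\pi(1-r)^2$, so let $n\ge2$.

The positive matrices $A$ with $AB\subset E$ form a convex set, on which $\log\det$ is strictly concave. The maximizer is therefore unique, and so it commutes with the unitary maps fixing $e_1$. Hence we need only consider $A=\operatorname{diag}(\sqrt n\,y,d,\dots,d)$. For such $A$, the inclusion $AB\subset E$ is equivalent to
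$$(r+\sqrt n\,yx)^2+d^2(1-x^2)\le1\qquad(0\le x\le1).\tag{13}$$
Taking $x=n^{-1/2}$ gives
$$(\det A)^2\le ny^2\Big(\frac n{n-1}\big(1-(r+y)^2\big)\Big)^{n-1}.\tag{14}$$
On $0<y<1-r$, the right side is largest at the positive root of
$$ny^2+Nry=1-r^2.$$
For this $y$ and $d^2=ny(r+y)$, the left side of (13) equals $1-nry(x-n^{-1/2})^2$. So the maximum of the right side of (14) is attained by an inscribed ellipsoid.

Differentiating this maximum in $r$, and using that $y$ is a critical point, we get
$$-\frac d{dr}\log V(B+re_1)=\frac{2(n-1)(r+y)}{1-(r+y)^2}=\frac2y=\frac{Nr+\sqrt{N^2r^2+4n(1-r^2)}}{1-r^2}.$$
This proves (i).

(ii) Let $E=E(Q_1)$ have offset $r$, and let $E(Q_0)$ be its maximal centered ellipsoid. The ellipsoids $E_\theta=E((1-\theta)Q_0+\theta Q_1)$ satisfy $E(Q_0)\subset E_\theta\subset E$. Hence $V(E_\theta)=V(E)$, while $V_\omega(E_\theta)\le V_\omega(E)$. Their offsets take every value in $[0,r]$. Divide the inequality by the equality and use (12) and (i).

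(iii) We must show that $\omega_q(r(E))\operatorname{Vol}E$ is monotone under inclusion. For $q\equiv n$ this follows from (i). For $q\equiv0$ it holds because the quantity is the reciprocal of the Bergman kernel $K_E(0,0)$.

In general, $\omega_q/\omega_0$ is nonincreasing and $\omega_q/\omega_n$ is nondecreasing. Given $E'\subset E$, the required inequality follows from the case $q\equiv0$ if $r(E')\ge r(E)$, and from the case $q\equiv n$ otherwise. ∎

**Proof of Theorem 1.** For $E\in\mathcal E$ and $0<\lambda<1$ we have $\lambda\overline E\subset E$ and $r(\lambda E)=r(E)$. So requiring $\overline E\subset Y$ does not change $V_\omega(Y)$. Propositions 8 and 9 now show that (a) holds for $\omega_q$, for every nondecreasing $q\ge0$. In particular (b) implies (a).

Assume (a). For a small ball $S\subset\Gamma$, the set
$$\{(g,x):g\in S,\ x\in gB\}$$
is biholomorphic to $S\times B$, so it is a pseudoconvex family. By (12), $\Phi_{\omega^*}$ is psh. Proposition 9 gives $\omega^*=C\omega_q$ with $q\ge0$ nondecreasing, and Lemma 10(ii) forces $q\le n$. Since $V_\omega=V_{\omega^*}$, (b) follows.

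By Lemma 10(iii), any representation as in (b) has $C\omega_q=\omega^*$. This determines $C$, and determines $q$ almost everywhere. The last assertion of the theorem is Lemma 10(i). ∎

**Proof of Corollary 2.** For $N\le t<\infty$ we have $(1-r^2)^t=\omega_q$ with the nondecreasing function $q=t(t-N)r^2/(1-r^2)$. So the first paragraph of the preceding proof applies.

For $t<N$, consider
$$X[s]=\{x:|x|<|1+sx_1|\},\qquad s\in\Delta.$$
This is the image of $B$ under $z\mapsto z/(1-sz_1)$, so $X$ is a pseudoconvex family. By (5) and (6), $X[s]$ has offset $|s|$ and volume $(1-|s|^2)^{-N}\operatorname{Vol}B$. Thus the finite function $-\log V^t(X[s])$ tends to $-\infty$ as $|s|\to1$. It cannot be subharmonic.

Finally let $\omega=\omega_0\mathbf 1_{[0,r_0]}$ and $q=n\mathbf 1_{(r_0,1)}$. We have $\omega\le\omega_q$, so $\omega^*\le\omega_q$ by Lemma 10(iii), with equality on $[0,r_0]$. For $r>r_0$, Lemma 10(ii) gives
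$$\omega^*(r)\ge\omega_0(r_0)\,\omega_n(r)/\omega_n(r_0)=\omega_q(r).$$
So $V_\omega=V_{\omega_q}$, and Theorem 1 applies. ∎

**Proof of Corollary 3.** Corollary 2, applied to $\{(y,x):y\in Y,\ y+x\in Y\}$, shows that $u(y)=-\log V^t(Y-y)$ is psh. By definition, $u(y)$ is the infimum of
$$\varphi_E(y)=-\log\operatorname{Vol}E-t\log\big(1-|A^{-1}(y-c)|^2\big)$$
over all $E=c+AB$ with $y\in E\subset Y$.

Since $Y$ is bounded, so is $\|A\|$. An inequality $\varphi_E(y)\le M$ therefore bounds $\|A^{-1}\|$ and keeps $|A^{-1}(y-c)|$ away from $1$. Then $E$ contains a ball about $y$ on which the real Hessian of $\varphi_E$ is at most $K$. Both $K$ and the radius of this ball depend only on $M,Y,t$.

It follows that the sublevel sets of $u$ stay away from $\partial Y$. It also follows that $u$ is locally an infimum of functions with Hessian at most $K$. Hence $D^2u\le KI$ locally, as distributions. The trace of $D^2u$ is nonnegative, so $D^2u\ge-(2n-1)KI$. Thus $u\in C^{1,1}_{\rm loc}$.

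For $t=N$ we have $e^{u(y)}=\inf K_E(y,y)$, over the ellipsoids with $y\in E\Subset Y$. Linear fractional biholomorphisms preserve this class of ellipsoids. The transformation rule of the Bergman kernel gives the invariance. ∎

## 6. Proof of Theorem 4

Put $u=-\log V^t(X[\cdot])$. If $A(s)E$ is extremal for all $s$, then $u=-\log|\det A|^2+\text{const}$, which is harmonic.

Conversely, suppose $u$ is harmonic. Let $\Phi=\Phi_\omega$, with $\omega=(1-r^2)^t$ if $t<\infty$ and $\omega=\omega_0$ if $t=\infty$. Apply the construction leading to (7) on the discs of radius $1-1/j$, with $f=u+1/j$ and $\varepsilon=1/j$. If $t=\infty$, use only centered ellipsoids. Their forms are the block diagonal ones, so convex combinations stay centered, and so do the fillings by Lemma 7.

We obtain holomorphic maps $g_j$ into $\Gamma$ with $g_j(s)B\subset X[s]$. The functions $\Phi(g_j(s)B)-u(s)$ are nonnegative and subharmonic, with boundary means at most $2/j$. Hence they tend to $0$ locally uniformly.

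Multiply $g_j$ on the right by a constant matrix preserving $B$, and by a nonvanishing holomorphic scalar, so that $g_j(0)$ is affine and
$$g_j=\begin{pmatrix}1&-b_j^T\\y_j&M_j\end{pmatrix}.$$
If all fibers lie in $RB$, then $|y_j+M_jz|\le2R$ for $z\in B$. So a subsequence converges locally uniformly to a holomorphic matrix function $g$.

Since $\Phi(g_j(0)B)$ is bounded, the volumes of $g_j(0)B$ stay away from $0$ and their offsets stay away from $1$. Thus $g(0)\in\Gamma$. By Hurwitz's theorem, $\det g$ and the upper left entry of $g^{-1}$ vanish nowhere. The maximum principle gives $|a|,|b|<1$ on $\Delta$. Hence $g(\Delta)\subset\Gamma$.

If $x\in g(s)B$, then $Q_{g_j(s)}(1,x)>0$ for large $j$, so $x\in X[s]$. Moreover $\Phi(g(s)B)=u(s)$, and $g(s)B$ is centered if $t=\infty$. So $g(s)B$ is extremal for every $s$.

We claim that $a(s)$ and $b(s)$ are constant. If $t<\infty$, then by (5) and (8) the function
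$$-t\log(1-|a(s)|^2)-(t-N)\log(1-|b(s)|^2)$$
is harmonic, which forces $a'=b'=0$. If $t=\infty$, then $b=\bar a$ and both maps are holomorphic, so again both are constant.

Therefore $g(s)g(0)^{-1}$ preserves $\mathbb C\times0$ and $0\times\mathbb C^n$. It acts on $\mathbb C^n$ as a linear map $A(s)$, holomorphic in $s$. Take $E=g(0)B$. ∎

## 7. Proof of Theorem 5

We work at $s=0$ and write $Y=X[0]$. The supremum $V(Y)$ is attained, because $A_jB\subset Y$ and $A_j\to A\in GL_n(\mathbb C)$ imply $AB\subset Y$. After a linear change of coordinates, the maximal ellipsoid under consideration is $B$. At a contact point $x\in\partial B\cap\partial Y$, tangency gives
$$\partial_x\rho(\xi)=m(x)\langle\xi,x\rangle,\qquad m(x)=\sum_jx_j\rho_{x_j}>0.$$

**Existence of a John measure.** The matrix $I/n$ lies in the convex hull of the matrices $xx^*$, with $x$ a contact point. Otherwise some traceless Hermitian $T$ has $\langle Tx,x\rangle<0$ at all contact points. Then $e^{\theta T}\overline B\subset Y$ for small $\theta>0$, and a slight dilation contradicts maximality. By Carathéodory's theorem $n^2$ contact points suffice.

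Now let $\mu$ be any John measure for $B$. Choose a real $k\in C_c^\infty(\mathbb C^n)$ with $k<\ell(0,\cdot)$ on $\partial Y$, and put
$$Y_\delta=\{x:\rho(0,x)+\delta k(x)<0\}.$$

**Step 1: comparison with a pseudoconvex family.** Consider
$$X_\varepsilon=\{(s,x):|s|<2\varepsilon,\ \rho(s,x)+(\varepsilon^2-|s|^2)k(x)<0\}.$$
Along $\{0\}\times\partial Y$, the function $\rho-|s|^2k$ has the same gradient as $\rho$. Its Levi form there is $L\rho(\sigma,\xi)-k|\sigma|^2$, which is positive definite on the complex tangent space.

By compactness, for small $\varepsilon$ the set $X_\varepsilon$ is locally pseudoconvex at each boundary point and contains the zero section. So it is a pseudoconvex family. It agrees with $X$ over $|s|=\varepsilon$. Theorem 1 for $V$ gives
$$M_\varepsilon u(0)\ge-\log V(Y_{\varepsilon^2}).\tag{15}$$

**Step 2: first variation.** We show that
$$\log V(Y_\delta)\le\log V(Y)-\delta\int\frac km\,d\mu+O(\delta^2)\qquad(\delta\downarrow0).\tag{16}$$
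For $\tau\in\mathbb C$ write $v=\operatorname{Re}\tau$, and let
$$Z=\{(\tau,x):|v|<2\delta,\ \rho(0,x)+vk(x)+Cv(v-\delta)<0\}.$$
At $\delta=v=0$ and $x\in\partial Y$, the last term leaves the gradient unchanged and adds $C|d\tau|^2/2$ to the Levi form. That form is already positive on nonzero complex tangent vectors with $d\tau=0$. So we can fix $C$ such that $Z$ is a pseudoconvex family for all small $\delta$. Note that $Z[0]=Y$ and $Z[\delta]=Y_\delta$.

Suppose $e^TB\subset Y_\delta$ with $T$ Hermitian. We claim that
$$e^{\theta T}B\subset Z[\theta\delta]\qquad(0\le\theta\le1).\tag{17}$$
Fix $\eta_0<1$. Let $\Theta$ be the set of $\eta\in[0,\eta_0]$ such that $\eta e^{\theta T}\overline B\subset Z[\theta\delta]$ for all $\theta\in[0,1]$. It is open and contains $0$. For $\eta\in\Theta$ and $z\in\overline B$, the function
$$\tau\mapsto-\log\operatorname{dist}\big((\tau,\eta e^{\tau T/\delta}z),\partial Z\big)$$
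is continuous on the strip $0\le v\le\delta$ and subharmonic inside. It is bounded above, because $Z[\tau]$ and $e^{\tau T/\delta}\overline B$ depend only on $v$.

On the edges of the strip this function has an upper bound independent of $\eta$ and $z$. By the Phragmén–Lindelöf principle the same bound holds inside. So $\Theta$ is closed and equals $[0,\eta_0]$. This proves (17).

Let $x$ be a contact point. By (17), the function
$$\rho(0,e^{\theta T}x)+\theta\delta\,k(e^{\theta T}x)+C\delta^2\theta(\theta-1)$$
is nonpositive on $[0,1]$, and it vanishes at $\theta=0$. Differentiating there gives
$$2m(x)\langle Tx,x\rangle+\delta k(x)\le C\delta^2.$$
Divide by $m$ and integrate against $\mu$:
$$2\operatorname{tr}T\le-\delta\int\frac km\,d\mu+C\delta^2\int\frac{d\mu}m.$$
Every centered ellipsoid has the form $e^TB$, and $\operatorname{Vol}(e^TB)=e^{2\operatorname{tr}T}V(Y)$. This proves (16).

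**Conclusion.** Combine (15) and (16), and let $k$ tend to the continuous function $\ell(0,\cdot)$ uniformly on $\partial Y$. This gives (2).

For the equality statement, let $\rho=\langle h(s)x,x\rangle-1$ with $h(0)=I$. Then $m=1$, and the minimum defining $\ell$ is attained at $\xi=-h_sx$. So $\ell=\langle(h_{s\bar s}-h_s^*h_s)x,x\rangle$, and
$$\int\ell\,d\mu=\operatorname{tr}(h_{s\bar s}-h_s^*h_s)=(\log\det h)_{s\bar s}(0)=u_{s\bar s}(0).\qquad∎$$

The subharmonicity criterion stated after Theorem 5 follows from the Blaschke–Privalov theorem: a real valued upper semicontinuous function with $\limsup_{\varepsilon\to0}\varepsilon^{-2}(M_\varepsilon u-u)\ge0$ everywhere is subharmonic.

## 8. Proof of Proposition 6

After a linear change of coordinates, $B$ has least volume among the centered ellipsoids containing $D$. Suppose $D\ne B$. By convexity, $\overline D$ misses a nonempty open subset of $\partial B$. So there are finitely many unitary maps $U_j$ with
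$$\partial B\cap\bigcap_jU_j\overline D=\emptyset.$$
Divide $\mathbb T$ into nonoverlapping closed arcs $I_j$ of positive length, and put $K=\bigcup_jI_j\times U_j\overline D$. The polynomial hull $\widehat K$ contains $\overline\Delta\times\{0\}$ and lies in $\overline\Delta\times\overline B$.

Suppose $(0,x)\in\widehat K$ with $|x|=1$. Let $\nu$ be a probability measure on $K$ representing evaluation of polynomials at this point. Since $\int\langle z,x\rangle\,d\nu=1$, the measure is carried by $\{z=x\}$. Since $\int\zeta^l\,d\nu=0$ for $l\ge1$, its projection to $\mathbb T$ is normalized arc length. Hence $x\in U_j\overline D$ for every $j$, a contradiction.

So the fiber of $\widehat K$ over $0$ lies in $\lambda B$ for some $\lambda<1$. A polynomially convex compact set has a basis of Stein neighborhoods. Thus there is a pseudoconvex family $X\supset\widehat K$, over a disc containing $\overline\Delta$, with $X[0]\subset\lambda B$.

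Over $\mathbb T$, the supremum in the proposition is at least $\operatorname{Vol}D$. If $AD\subset X[0]$, then $D\subset\lambda A^{-1}B$, so $|\det A|\le\lambda^n$ by minimality of $B$. The supremum at $0$ is therefore at most $\lambda^{2n}\operatorname{Vol}D$. This violates the sub-mean inequality. ∎
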